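\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{A short proof of Ito's theorem on\\ exotic projective structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bd}{\partial}
\newcommand{\hatC}{\widehat{\mathbb C}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\hol}{\mathit{hol}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\QF}{\mathcal{QF}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\psl}{\mathrm{PSL}_2(\mathbb C)}
\newcommand{\mln}{\mathcal{ML}_{\mathbb N}}
\newcommand{\fix}{\mathrm{fix}}

\begin{document}
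\maketitle

\begin{abstract}
Ito determined the components of the space of projective structures with
quasifuchsian holonomy that contain the graftings of McMullen's exotic
sequences. We give a short proof of this theorem. The grafting curves are
chosen to cross the limit set only at finitely many loxodromic fixed points.
The answer is then read off from the action of a single element of the
surface group on the circle at infinity.
\end{abstract}

\section{Introduction}

Fix a closed oriented surface $S$ of genus at least two. We write $P(S)$ for
the space of marked complex projective structures on $S$, and $Q(S)$ for the
set of those whose holonomy is quasifuchsian. By a theorem of Goldman
\cite{Go}, the components $\Q_\lam$ of $Q(S)$ are indexed by the set $\mln$
of multicurves with positive integer weights. The structures in $\Q_0$ are
called \emph{standard}, and all others \emph{exotic}.

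For non-zero $\lam\in\mln$, the wrapping construction of Anderson and Canary
\cite{AC} gives a sequence in $Q(S)$, recalled in \S3.1, with
$$
Y_n\to Y_\infty\in\bd\Q_0\qquad(|n|\to\infty).
$$
McMullen \cite{Mc} discovered that its terms are eventually exotic, and Ito
identified their component.

\begin{thm}[Ito \cite{It1}]\label{thm:Y}
If $|n|$ is large, then $Y_n\in\Q_\lam$.
\end{thm}

Suppose that no component of $\mu\in\mln$ is parallel to a component of
$\lam$, and let $Z_\infty=\Gr_\mu(Y_\infty)$ be the grafting of $Y_\infty$
along $\mu$. For large $|n|$ there is a unique structure $Z_n$ near
$Z_\infty$ with the same holonomy as $Y_n$, and $Z_n\to Z_\infty$. Let
$(\lam,\mu)_\sharp$ and $(\lam,\mu)_\flat$ be the two resolutions of
$\lam\cup\mu$ defined in \S2.3. Our subject is the main theorem of
\cite{It2}, from which Ito deduced that every exotic component self-bumps
and that any two components bump.

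\begin{thm}[Ito {\cite[Theorem 1.3]{It2}}]\label{thm:main}
For all such $\lam$ and $\mu$,
$$
Z_n\in\Q_{(\lam,\mu)_\sharp}\quad(n\gg0),\qquad
Z_n\in\Q_{(\lam,\mu)_\flat}\quad(n\ll0).
$$
\end{thm}

Ito's proof studies the limit set of the geometric limit $\hG$ of the
holonomy groups. It takes from \cite{It1} the shape of this set in
$Y_\infty$, encloses its pullback to the grafting annuli in crescents and
strings of beads, and analyzes how the approximating limit sets spiral at
the rank-two parabolic points. A final count of curves again relies on
\cite{It1}.

The proof below needs none of these steps. We draw $\mu$ so that it crosses
the limit set of $\hG$ only at loxodromic fixed points. Such crossings
persist for large $|n|$. On the circle at infinity of $S$, each of them has
the form
$$
g^{mn}(x),
$$
where $g\in\pi_1(S)$ represents a component of $\lam$, and $x$ and $m$ do not
depend on $n$. The integer $m$ is negative where $\mu$ enters one of
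Goldman's annuli and positive where it leaves. So $\mu$ enters near one fixed
point of $g$ and leaves near the other, in an order given by the sign of $n$.
This order decides between $\sharp$ and $\flat$. Besides the construction of
the sequences, we quote only the theorems of Kerckhoff--Thurston, Hejhal and
Goldman stated in \S2. Theorem \ref{thm:Y} is proved along the way.

Several ingredients have antecedents. Recognizing a component from the
pullback of the limit set, and controlling that pullback by geometric
convergence, is the method of \cite{Go,Mc,It1}. The picture at a cusp in
Lemma \ref{lem:cusp} underlies \cite{KT,Mc,It1}. Lemma \ref{lem:res} is a
variant of a formula which Calsamiglia, Deroin and Francaviglia
\cite[\S3]{CDF} proved for specially constructed curves; see also Thompson
\cite{Th} and Baba \cite{Ba}. Those works keep the holonomy fixed, whereas the
issue here is to find curves that remain usable as it degenerates.
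Proposition \ref{prop:Y} uses the nested discs of the Klein--Maskit
combination theorems, and Lemma \ref{lem:persist} imitates the stability of
rays landing at repelling periodic points in holomorphic dynamics.

Section 2 contains the background and two lemmas on grafting. Theorems
\ref{thm:Y} and \ref{thm:main} are proved in section 3, and section 4 recalls
how self-bumping follows.

\section{Preliminaries}

\subsection{Kleinian groups}

The limit set and the region of discontinuity of a Kleinian group $\Gamma$
are written $\Lam(\Gamma)$ and $\Omega(\Gamma)$. Let $\wt S$ be the universal
cover of $S$ and $\bd\wt S$ its circle at infinity. A non-trivial
$u\in\pi_1(S)$ has an attracting fixed point $u^+$ and a repelling fixed
point $u^-$ in $\bd\wt S$.

Let $\rho:\pi_1(S)\to\Gamma$ be a quasifuchsian representation. We label the
two components $\Omega^\pm$ of $\Omega(\Gamma)$ so that there is an
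orientation-preserving equivariant homeomorphism $\wt S\to\Omega^+$. Its
boundary values identify $\bd\wt S$ with $\Lam(\Gamma)$, and $u^+$ with the
attracting fixed point of $\rho(u)$.

\begin{thm}[Kerckhoff--Thurston \cite{KT}]\label{thm:KT}
Let $\rho_n$ be an algebraically convergent sequence of quasifuchsian
representations whose images $\Gamma_n$ converge geometrically to $\hG$. Then
$\Lam(\Gamma_n)\to\Lam(\hG)$ in the Hausdorff topology. In particular, each
compact subset of $\Omega(\hG)$ eventually lies in $\Omega(\Gamma_n)$.
\end{thm}

\subsection{Projective structures}

A structure $Y\in P(S)$ is given by a developing map $f:\wt S\to\hatC$,
equivariant under a holonomy representation $\rho:\pi_1(S)\to\psl$; see
\cite{Du}. The conjugacy class of $\rho$ is $\hol(Y)$. The \emph{pullback} to
$Y$ of a $\rho$-invariant set $E\subset\hatC$ is $f^{-1}(E)/\pi_1(S)$.

\begin{thm}[Hejhal \cite{He}]\label{thm:He}
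The map $\hol$, from $P(S)$ to the space of conjugacy classes of
representations, is a local homeomorphism.
\end{thm}

If $Y_n\to Y$ and the holonomies are normalized so that $\rho_n\to\rho$, then
$\rho_n$-equivariant developing maps $f_n$ can be chosen to converge to $f$
smoothly on compact sets. We always make such a choice.

\subsection{Multicurves and their resolutions}

An element of $\mln$ is a sum $\lam=\sum k_ic_i$, possibly empty. Here the
$c_i$ are disjoint, pairwise non-parallel, essential simple closed curves up
to isotopy, and the $k_i$ are positive integers. A \emph{realization}
$\wh\lam$ consists of $k_i$ disjoint parallel copies of each $c_i$.

Take realizations $\wh\lam$ and $\wh\mu$ crossing in the minimal number
$i(\lam,\mu)$ of points. Smooth each crossing so that a path arriving along
$\wh\lam$ turns left onto $\wh\mu$. The result realizes $(\lam,\mu)_\sharp$.
Turning right gives $(\lam,\mu)_\flat$. These operations were studied by Luo
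\cite{Lu}; in \cite{It2} they are specified by a figure.

\subsection{Grafting}

A simple closed curve $d\subset Y$ is \emph{admissible} if $f$ is injective on
a lift $\wt d$ and the holonomy $\eta$ along $\wt d$ is loxodromic. Then $d$
also embeds in the torus $T=(\hatC-\fix(\eta))/\langle\eta\rangle$.
\emph{Grafting} cuts $Y$ and $T$ along $d$ and reglues them crosswise. In the
universal cover, it inserts a sphere slit along $\ov{f(\wt d)}$, and the
left side of $\wt d$ is attached to the right side of the slit. The holonomy
is unchanged. Grafting along all components of an admissible realization
$\wh\mu$ gives $\Gr_{\wh\mu}(Y)$.

\begin{lem}\label{lem:cont}
Let $\wh\mu$ be admissible on $Y$. Suppose that $Y_n\to Y$ and that
realizations $\wh\mu_n$ converge uniformly to $\wh\mu$. Then $\wh\mu_n$ is
eventually admissible on $Y_n$, and
$\Gr_{\wh\mu_n}(Y_n)\to\Gr_{\wh\mu}(Y)$.
\end{lem}

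\begin{proof}
Each component $d$ has a thin closed annular neighborhood $W$ which $f$ embeds
in $T$. The corresponding tori $T_n$ converge to $T$. The maps $W\to T_n$
induced by $f_n$ converge smoothly, so they are eventually embeddings. Every
core curve of $W$ is then admissible on $Y_n$, and the crosswise gluing of
$Y_n$ and $T_n$ does not depend on which core is used. If we use one smooth
core for all $n$, the pieces and the gluing maps converge.
\end{proof}

If $f$ is injective and the components of $\mu$ have loxodromic holonomy, then
all realizations of $\mu$ are admissible. Being isotopic, they give the same
structure $\Gr_\mu(Y)$.

\begin{thm}[Goldman \cite{Go}]\label{thm:Go}
Each $Y\in Q(S)$, with holonomy group $\Gamma$, equals
$\Gr_\lam(\Omega^+/\Gamma)$ for a unique $\lam\in\mln$.
\end{thm}

The structures with a given $\lam$ form the component $\Q_\lam$. Let $Y^-$ and
$\Lam_Y=\bd Y^-$ be the pullbacks of $\ov{\Omega^-}$ and $\Lam(\Gamma)$. Each
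annulus inserted into $\Omega^+/\Gamma$ contains exactly one copy of
$(\ov{\Omega^-}-\fix(\eta))/\langle\eta\rangle$. Hence \emph{$Y^-$ is a
disjoint union of closed annuli, and $Y\in\Q_\lam$ exactly when their cores
realize $\lam$.}

\subsection{Grafting an exotic structure}

Let $Y\in\Q_\lam$, and let $\wh\mu$ be an admissible realization of $\mu$
meeting $Y^-$ in exactly $i(\lam,\mu)$ proper arcs, each joining the two
boundary curves of an annulus. The endpoints of an oriented lift $\wt d$ of a
component of $\wh\mu$ divide $\bd\wt S=\Lam(\Gamma)$ into a left and a right
open interval. Each arc of $\wt d$ over $Y^-$ develops to a crosscut of
$\Omega^-$. We call the arc \emph{rightward} if this crosscut starts in the
left interval and ends in the right one, and \emph{leftward} if it does the
reverse. Neither property depends on the lift or on its orientation.

\begin{lem}\label{lem:res}
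If all the arcs are rightward, then
$\Gr_{\wh\mu}(Y)\in\Q_{(\lam,\mu)_\sharp}$. If all are leftward, then
$\Gr_{\wh\mu}(Y)\in\Q_{(\lam,\mu)_\flat}$.
\end{lem}

\begin{proof}
Put $Z=\Gr_{\wh\mu}(Y)$. Outside the inserted annuli, $Z^-$ is $Y^-$ cut along
$\wh\mu$. A component $d$ of $\wh\mu$ that misses $Y^-$ adds to $Z^-$ one
annulus parallel to $d$.

Suppose that $d$ meets $Y^-$ in rightward arcs. Number the crosscuts $a_j$,
$j\in\Z$, in their order along $\wt d$. They are disjoint, they fall into
finitely many $\langle\eta\rangle$-orbits, and each separates the fixed
points of $\eta$ in $\ov{\Omega^-}$. So they cut $\Omega^-$ into a
bi-infinite chain of bands.

A crosscut of $\Omega^+$ from the left interval to the right one has the
forward endpoint of $\wt d$ on its left. In $\Omega^-$ the sides are reversed,
so this endpoint is to the right of each $a_j$. The band on the right of $a_j$
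is therefore on the left of the next crosscut $a_{\sigma(j)}$ in the chain.

The slit sphere is a strip bounded by two copies of $\wt d$, and the bands
cross it disjointly. Hence $\sigma$ is an increasing bijection of $\Z$. It
has a single orbit, along which the crosscuts tend to the forward endpoint.
Thus $\sigma(j)=j+1$.

Consequently a strand of $Z^-$ that reaches $\wt d$ from the left turns left,
follows $\wt d$ to the next crossing, and leaves on the other side. This is
the rule defining $(\lam,\mu)_\sharp$. The leftward case is the mirror image.
\end{proof}

\section{Proof of the main theorem}

After recalling the sequences in \S3.1, we build $Y_\infty$ by cutting and
pasting in \S3.2. This lets us choose a realization of $\mu$ in \S3.3, which
we follow to $Y_n$ in \S3.4. In \S3.5 we check that Lemma \ref{lem:res}
applies to it.

\subsection{The wrapping sequences}

This subsection only fixes the objects in the statement of the theorem; see
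\cite{AC}, \cite[Appendix A]{Mc} and \cite[\S\S3.1--3.2]{It2}. Let
$\lam=\sum k_ic_i$, and let $\hG$ be any geometrically finite Kleinian group
with
$$
({\mathbb H}^3\cup\Omega(\hG))/\hG\;=\;N\;=\;
S\times[-1,1]-\bigcup_i c_i\times\{0\}.
$$
The \emph{bottom} $X=S\times\{-1\}$ is a projective surface oriented as $S$,
and $S\times\{1\}$ is the \emph{top}. Both are $\pi_1$-injective, so every
component of $\Omega(\hG)$ is a universal cover of one of them.

The cusp at $c_i\times\{0\}$ has group $\langle\gamma_i,\delta_i\rangle$,
where $\gamma_i$ is homotopic to $c_i\subset X$ and $\delta_i$ is a meridian,
trivial in $S\times[-1,1]$. They are oriented so that, in a suitable
M\"obius coordinate, they are $z+1$ and $z+\tau_i$ with
$\mathrm{Im}\,\tau_i>0$.

Hyperbolic Dehn filling \cite{BO,Co} gives, for large $|n|$, homomorphisms
$\chi_n$ of $\hG$ onto quasifuchsian groups $\Gamma_n$ with
\begin{equation}\label{eq:fill}
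\chi_n(\delta_i)=\chi_n(\gamma_i)^n .
\end{equation}
As $|n|\to\infty$, the $\chi_n$ converge to the identity and the $\Gamma_n$
converge geometrically to $\hG$.

The wrapping map $w_\lam:S\to N$ is, up to homotopy, the inclusion of the
bottom modified on a collar of each $c_i$. A transversal $I$ of the collar is
sent $k_i$ times around the loop $\bd(I\times[-1,1])$, starting along the
bottom edge, and then once more along that edge. Put
$$
\rho_\infty=(w_\lam)_*,\qquad \rho_n=\chi_n\circ\rho_\infty .
$$
Then $\rho_n$ is an isomorphism onto $\Gamma_n$, and $\rho_n\to\rho_\infty$.
The representation $\rho_\infty$ is faithful, and its parabolic elements are
the conjugates of non-trivial powers of the $c_i$. The region of
discontinuity of its image $\Gamma_\infty$ has a unique invariant component
$\Omega_0$. By definition, $Y_\infty=\Omega_0/\Gamma_\infty$ and
$Z_\infty=\Gr_\mu(Y_\infty)$. The structures $Y_n\to Y_\infty$ and
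$Z_n\to Z_\infty$ are those with holonomy $\rho_n$ given by Theorem
\ref{thm:He}.

\subsection{A model for $Y_\infty$}

Let $\wt c$ be a lift of $c_i\subset X$ to a component $\omega$ of
$\Omega(\hG)$, and put $k=k_i$. Let $(\gamma,\delta)$ be the conjugate of
$(\gamma_i,\delta_i)$ for which $\gamma$ preserves $\wt c$. In the coordinate
above, $\wt c$ is a periodic line running from west to east, and it divides
$\C$ into a north and a south side. The components $\delta^j\omega$ are
distinct, since a surface group contains no $\Z^2$. So the lines
$\delta^j\wt c$ are disjoint, and they follow one another northward.

The lifts of $\bigcup c_i$ cut $\omega$ into open, simply connected pieces.
Let $P_0$ and $P_1$ be the pieces adjacent to $\wt c$ on the south and on the
north. Their stabilizers $G_0,G_1\subset\hG$ are non-abelian free groups
containing $\gamma$.

\begin{lem}\label{lem:cusp}
If $I$ crosses $c_i$ northward, then $\bd(I\times[-1,1])$ represents $\delta$.
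Between $\wt c$ and $\delta\wt c$ there is a component $\omega'$ of
$\Omega(\hG)$ which covers the top and is invariant under both $G_1$ and
$\delta G_0\delta^{-1}$.
\end{lem}

\begin{proof}
The loop is a meridian, so it represents $\delta^e$ with $e=\pm1$. Its lift
starts in $P_0$, crosses $\wt c$ into $P_1$, rises to a component $\omega'$
over the top, and descends to $\delta^eP_0$. Since $N$ is a product over
$S-\bigcup c_i$, both $G_1$ and $\delta^eG_0\delta^{-e}$ preserve $\omega'$.

A loxodromic fixed point of the first group is thus a common boundary point
of $P_1$ and $\omega'$. One of the second group is a common boundary point of
$\omega'$ and $\delta^eP_0$. Such points differ from the parabolic point
$\infty$ and lie on no line $\delta^j\wt c$. Hence $P_1$, $\omega'$ and
$\delta^eP_0$ lie in one component of $\C-\bigcup_j\delta^j\wt c$. As $P_1$
is just north of $\wt c$ and $\delta^eP_0$ is just south of $\delta^e\wt c$,
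we get $e=1$.
\end{proof}

Let $B\subset\C$ be the closed strip between $\wt c$ and $\delta^k\wt c$, and
put $A_i=B/\langle\gamma\rangle$. The lines $\delta^j\wt c$ divide $B$, and
also the annulus $A_i$, into $k$ \emph{layers}.

\begin{prop}\label{prop:Y}
Cut $X$ along each $c_i$ and insert $A_i$, attaching the south side of the
cut by the identity and the north side by $\delta^k$. The resulting
projective surface is $Y_\infty$.
\end{prop}

\begin{proof}
Call the surface $Y$ and its developing map $f$. On crossing a strip
northward, $f$ acquires the factor $\delta^k$. By Lemma \ref{lem:cusp}, so
does the lift of $w_\lam$. Hence $Y$ has holonomy $\rho_\infty$.

We show that $f$ is injective. The lifts of the curves $\bd A_i$ cut $\wt Y$
into a tree of closed blocks. Each block is embedded by $f$, either as a strip
or inside $\Omega(\hG)$. A boundary line of a block develops onto a Jordan
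curve minus a parabolic point, which the image of the block omits. So the two
blocks along this line develop to opposite sides of the Jordan curve.

Let $R_0,\dots,R_r$ be distinct consecutive blocks, and put
$\ell_j=R_{j-1}\cap R_j$. Let $D_j$ be the open disc bounded by
$\ov{f(\ell_j)}$ on the side of $f(R_{j-1})$. The connected set
$D_j\cup f(\ell_j)$ misses $\ov{f(\ell_{j+1})}$, and
$f(\ell_j)\subset D_{j+1}$. Hence $D_j\subset D_{j+1}$. It follows that
$f(R_0)$ lies in $\ov{D_r}$, which is disjoint from $f(R_r-\ell_r)$. This
proves injectivity.

Thus $\Gamma_\infty$ acts properly discontinuously and cocompactly on the
domain $f(\wt Y)$. This domain is therefore an invariant component of
$\Omega(\Gamma_\infty)$, so it is $\Omega_0$.
\end{proof}

From now on we identify $\wt S$ with $\Omega_0$. Each lift of $A_i$ is then a
strip $B$ as above, flanked by $P_0$ and $\delta^kP_1$. These two pieces cover
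the same subsurfaces in $Y_\infty$ as in $X$, so
\begin{equation}\label{eq:sub}
G_0\subset\Gamma_\infty,\qquad \delta^kG_1\delta^{-k}\subset\Gamma_\infty .
\end{equation}

\subsection{Crossing the limit set at loxodromic fixed points}

For $0\le j<k$, the layer between $\delta^j\wt c$ and $\delta^{j+1}\wt c$
contains three disjoint, simply connected, $\gamma$-invariant domains of
$\Omega(\hG)$:
$$
\delta^jP_1,\qquad \delta^j\omega',\qquad \delta^{j+1}P_0 .
$$
The first two are preserved by $\delta^jG_1\delta^{-j}$, and the last two by
$\delta^{j+1}G_0\delta^{-j-1}$. A \emph{gate} is the attracting fixed point
of a loxodromic element $h$ of one of these two groups. It is an
\emph{entrance} for the first group and an \emph{exit} for the second. By
\eqref{eq:sub}, there is $u\in\pi_1(S)$ with
\begin{equation}\label{eq:gate}
h=\delta^m\rho_\infty(u)\,\delta^{-m},\qquad
m=\begin{cases}
j-k<0&\text{at an entrance,}\\
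j+1>0&\text{at an exit.}
\end{cases}
\end{equation}

Each of the two domains preserved by the group contains a smooth
$h$-invariant line ending at the gate: lift a core curve of its quotient by
$\langle h\rangle$. Call a northward path across $A_i$ \emph{good} if, in
every layer, its lift runs through the three domains in order, passes from one
to the next through a gate along such lines, and is smooth elsewhere.

\begin{lem}\label{lem:good}
The annulus $A_i$ contains any given finite number of disjoint simple good
arcs.
\end{lem}

\begin{proof}
Loxodromic fixed points are dense in the limit set of a non-elementary group,
which is perfect. So each layer has infinitely many entrances and exits modulo
$\gamma$. Choose the required number of good paths in general position, with
all gates distinct. Their crossings and self-crossings are finite in number
and away from the gates. Smooth them compatibly with the orientations and
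discard any closed curves. Each gate is still passed in the forward direction,
so the remaining arcs are good.
\end{proof}

We may therefore choose a realization $\wh\mu$ on $Y_\infty$ that meets each
$A_i$ in exactly $i(c_i,\mu)$ good arcs. In each $A_i$ missed by $\wh\mu$, fix
one more good arc. Let $\xi$ be the union of $\wh\mu$ and these extra arcs.
Apart from its finitely many gates, $\xi$ develops into $\Omega(\hG)$.

\subsection{Passing to $Y_n$}

Let $f_n:\Omega_0\to\hatC$ be $\rho_n$-equivariant developing maps of $Y_n$
that converge to the inclusion. Throughout, $|n|$ is large.

\begin{lem}\label{lem:persist}
There are embedded perturbations $\xi_n$ of $\xi$, supported near the gates
and converging uniformly to $\xi$, which meet $\Lam_{Y_n}$ in exactly one
point for each gate. The point for the gate of $h$ develops to the attracting
fixed point of $\chi_n(h)$.
\end{lem}

\begin{proof}
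Let $q$ be the gate of $h$. Since $\chi_n(h)\to h$, there are homeomorphisms
$\theta_n$ of $\hatC$ with $\theta_nh\theta_n^{-1}=\chi_n(h)$ that tend to the
identity uniformly, and smoothly off $\fix(h)$. Indeed, in a coordinate with
$h(z)=az$, take $z\mapsto z|z|^{\epsilon_n}$ for suitable complex
$\epsilon_n\to0$, followed by a M\"obius map close to the identity.

Let $\alpha$ be a short subarc around $q$ of the lift of $\xi$. Then
$\alpha-\{q\}=\bigcup_{r\ge0}h^r(F)$ for a compact set $F\subset\Omega(\hG)$.
Theorem \ref{thm:KT} gives $\theta_n(F)\subset\Omega(\Gamma_n)$, and so
$$
\theta_n(\alpha-\{q\})=\bigcup_{r\ge0}\chi_n(h)^r\,\theta_n(F)
\subset\Omega(\Gamma_n).
$$
Replace $\alpha$ by $f_n^{-1}\theta_n(\alpha)$, using the local inverse of
$f_n$ near $q$, and reattach its ends by a $C^1$-small perturbation. Do this
at every gate. The rest of $\xi_n$, including the reattached ends, stays in a
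fixed compact subset of the pullback of $\Omega(\hG)$ to $Y_\infty$. By
Theorem \ref{thm:KT} it misses $\Lam_{Y_n}$.
\end{proof}

We keep the names entrance and exit for the points of $\xi_n\cap\Lam_{Y_n}$.
The next statement contains Theorem \ref{thm:Y}.

\begin{prop}\label{prop:Yn}
The set $Y_n^-$ consists of one essential annulus in each layer, so
$Y_n\in\Q_\lam$. Each arc of $\xi_n$ across a layer meets this annulus exactly
in the subarc from its entrance to its exit.
\end{prop}

\begin{proof}
The complement in $Y_\infty$ of the interiors of the layers is compact and
develops into $\Omega(\hG)$. So it misses $\Lam_{Y_n}$. By Theorem
\ref{thm:Go}, $\Lam_{Y_n}$ is then a union of core curves of layers. Every
layer is crossed by an arc of $\xi_n$ meeting $\Lam_{Y_n}$ in exactly two
points. Hence it contains one or two of these curves.

Let $x$ lie on the southern edge of a layer of $B$. Both $f_n(\delta x)$ and
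$\chi_n(\delta)f_n(x)$ tend to $\delta x\in\Omega(\hG)$, so by Theorem
\ref{thm:KT} they lie in the same component of $\Omega(\Gamma_n)$. This
component is $\Gamma_n$-invariant, so it also contains $f_n(x)$. The two edges
of the layer thus develop into the same component, and the number of curves
between them is even. It is therefore two.

The pieces of $X$ have non-abelian fundamental group, so they lie outside
$Y_n^-$. Then so do the edges of all layers. Hence $Y_n^-$ meets each layer in
the annulus between its two curves. An arc of $\xi_n$ across the layer meets
each of these curves exactly once, which gives the last assertion.
\end{proof}

\subsection{The direction of crossing}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\wh\mu_n\subset\xi_n$ be the perturbation of $\wh\mu$. By Lemma
\ref{lem:cont}, it is admissible on $Y_n$ and
$\Gr_{\wh\mu_n}(Y_n)\to Z_\infty$. These graftings have holonomy $\rho_n$, so
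Theorem \ref{thm:He} gives
$$
Z_n=\Gr_{\wh\mu_n}(Y_n).
$$
By Proposition \ref{prop:Yn}, $\wh\mu_n$ meets $Y_n^-$ in
$\sum k_i\,i(c_i,\mu)=i(\lam,\mu)$ arcs, each joining an entrance to an exit.
It remains to find their direction.

Consider one of these finitely many arcs. Let $\wt d$ be a corresponding lift
of a component of $\wh\mu$, oriented to cross the strip $B$ northward, and
write $\gamma=\rho_\infty(g)$. As $\wh\mu$ and $c_i$ are in minimal position,
$\wt d$ crosses $B$ only once. The western end of $B$ is on its left and the
eastern end is on its right. Thus $g^-$ lies in the left interval of
$\bd\wt S$, and $g^+$ lies in the right one.

Let $h$ be the element belonging to the entrance or to the exit of the arc. By
\eqref{eq:fill} and \eqref{eq:gate},
$$
\chi_n(h)=\rho_n(g^{mn}\,u\,g^{-mn}).
$$
By Lemma \ref{lem:persist}, this end of the arc develops to the point
$$
g^{mn}(u^+)\in\bd\wt S=\Lam(\Gamma_n).
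$$
We have $u^+\ne g^\pm$. Otherwise $u$ and $g$ would have a common non-trivial
power, whereas $\rho_\infty(u)$ is loxodromic and $\rho_\infty(g)$ is
parabolic. So the point tends to $g^+$ as $mn\to+\infty$, and to $g^-$ as
$mn\to-\infty$.

Recall that $m<0$ at the entrance and $m>0$ at the exit. For $n\gg0$ the
entrance is near $g^-$ and the exit is near $g^+$, so the arc is rightward.
For $n\ll0$ the two are exchanged, so the arc is leftward. Lemma
\ref{lem:res} now gives $Z_n\in\Q_{(\lam,\mu)_\sharp}$ for $n\gg0$ and
$Z_n\in\Q_{(\lam,\mu)_\flat}$ for $n\ll0$.
\end{proof}

\section{Corollaries of the main theorem}

The applications are due to Ito. We recall the most direct one. Let $\QF$ be
the space of conjugacy classes of quasifuchsian representations.

\begin{cor}[Ito \cite{It2}]
If $V$ is a sufficiently small neighborhood of $\rho_\infty$, then $\rho_n$
and $\rho_{-n}$ lie in different components of $V\cap\QF$ for all large $n$.
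Moreover $\Q_\lam$ self-bumps at $Y_\infty$: its intersection with every
sufficiently small neighborhood of $Y_\infty$ is disconnected.
\end{cor}

\begin{proof}
Take a simple closed curve $\mu$ with $i(\lam,\mu)>0$. Then
$(\lam,\mu)_\sharp\ne(\lam,\mu)_\flat$; see \cite{Lu}. For small $V$, the map
$\hol$ has a continuous section over $V$ through $Z_\infty$. This section maps
$V\cap\QF$ into $Q(S)$ and sends $\rho_{\pm n}$ to $Z_{\pm n}$, which lie in
different components by Theorem \ref{thm:main}. This proves the first claim.

If $U$ is a neighborhood of $Y_\infty$ with $\hol(U)\subset V$, then
$U\cap\Q_\lam$ contains $Y_n$ and $Y_{-n}$ for large $n$, by Theorem
\ref{thm:Y}. By the first claim it is disconnected.
\end{proof}

Ito also deduces from Theorem \ref{thm:main} that $\hol$ is not injective on
the closure of any exotic component. Using Theorem B of \cite{It1} as well, he
shows that any two components of $Q(S)$ have intersecting closures. For these
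deductions we refer to \cite[\S4]{It2}.

\end{document}
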